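\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\uH}{\underline{H}}
\newcommand{\CRC}{C_{\mathrm{RC}}}
\newcommand{\TRC}{R_{\mathrm{RC}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Threshold rates for random codes beyond constant locality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be the property that a code $C\subseteq\Sigma^n$ contains a ``bad'' set of $b$ codewords, for instance $b$ codewords in one Hamming ball. Guruswami, Mosheiff, Resch, Silas and Wootters found the rate at which a random code acquires $\cP$, up to $o(1)$, when $b$ and $|\Sigma|$ are constant and the row distributions of the bad sets fill out a convex set.

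\smallskip
We prove an entropy formula for this threshold rate that holds over every alphabet, for every $b\le 2^{o(n)}$, and for unions of $2^{o(n)}$ convex sets. It requires a sampling condition, which is automatic in the earlier setting and cannot be dropped in ours. For a class of properties that includes list-recovery from a $p$ fraction of errors, we reduce the error to $O(\log(nb)/(pn))$ with an absolute constant. The dependence on $n$ and $b$ is optimal for this class.
\end{abstract}

\section{Introduction}

A \emph{random code} of rate $R$ over an alphabet $\Sigma$ of size $q$ contains each word of $\Sigma^n$ independently with probability $q^{-n(1-R)}$. It is the usual benchmark for what a code can achieve. Most requirements that one places on a code forbid certain bad sets of codewords. Minimum distance forbids close pairs, and list-decodability forbids $L$ words in a small ball. As $R$ grows, bad sets appear abruptly, at the \emph{threshold rate}. The size $b$ of the bad sets is called the \emph{locality} of the property.

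Guruswami, Mosheiff, Resch, Silas and Wootters~\cite{GMRSW} computed threshold rates as follows. Write a bad set as the columns of an $n\times b$ matrix, and call the distribution of a random row its \emph{type}. A property is \emph{symmetric} if, as $n\to\infty$, its bad types fill out a convex set $T$ that is closed under permuting the columns. Their main theorem states that for constant $b$ and $q$, a symmetric property has threshold rate
\begin{equation}\label{eq:old}
1-\max_{\tau\in T}\frac{H(\tau)}{b}\pm o(1),
\end{equation}
where $H$ is the base-$q$ entropy. The proof sums over up to $(n+1)^{q^b}$ types, so it breaks down once $b$ is around $\log_q n$. This leaves out lists of polynomial size. When $q\ge n$, it leaves out even lists of constant size.

\subsection{Contributions}

We lift the restrictions on the locality and the alphabet, relax convexity, and make the error explicit. All implied constants in this paper are absolute.

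\paragraph{A characterization for subexponential locality and any alphabet.}
For a distribution $\tau$ on $\Sigma^b$, let $\tau_I$ be its marginal on $I\subseteq[b]$. Our main result, Theorem~\ref{thm:main}, concerns properties whose bad types lie in a union $T$ of $N$ convex sets. Under a sampling condition, it shows that the threshold rate is
\begin{equation}\label{eq:new}
R^*=1-\sup_{\tau\in T}\ \min_{\emptyset\ne I\subseteq[b]}\frac{H(\tau_I)}{|I|}
\end{equation}
up to $o(1)$, whenever $b$ and $N$ are $2^{o(n)}$. The error does not depend on $q$. The theorem contains~\eqref{eq:old} as a special case (Corollary~\ref{cor:old}). It also covers non-symmetric properties, which were left open in~\cite{GMRSW}.

We verify the hypotheses for every property defined by subexponentially many bounded linear tests on the type, provided that the tests can be met with constant slack (Corollary~\ref{cor:tests}). Appendix~\ref{app:examples} shows that convexity alone is not enough. There is a property with $b=n$ that meets the other requirements of symmetry, for which \eqref{eq:old} predicts a threshold of $o(1)$ while the truth is $1-o(1)$.

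\paragraph{A logarithmic error term for list-recovery.}
A code is \emph{$(p,\ell,L)$-list-recoverable} if, for all sets $\Sigma_1,\dots,\Sigma_n\subseteq\Sigma$ of size $\ell$, fewer than $L$ codewords $c$ have $c_i\notin\Sigma_i$ for at most $pn$ indices $i$. For constant parameters the threshold is $1-\beta(p,\ell,L)/L\pm o(1)$, where $\beta$ is an explicit maximum entropy~\cite{GMRSW}. We prove that for all $n,q,\ell,L$ and all $p>0$ it is
\[
1-\frac{\beta(p,\ell,L)}{L}\pm O\!\left(\frac{\log(nL)}{pn}\right).
\]
This holds more generally for what we call \emph{proximity properties} (Theorem~\ref{thm:prox}), and for that class the dependence on the block length and the locality is optimal. For $p=0$ and $\ell\ge2$ the error is $O(\log(nL)/n)$ (Corollary~\ref{cor:zero}).

Over growing alphabets the formula simplifies. For fixed $p>0$ and any $\ell\le L\le2^{o(n)}$, the threshold is $(1-\log_q\ell)\max\{0,1-p-\ell/L\}\pm o(1)$ (Corollary~\ref{cor:large}).

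\subsection{Technical Overview}

Write $\uH(\tau)$ for the minimum in~\eqref{eq:new}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Suppose that all bad types lie in a union $T$ of $N$ convex sets. Suppose also that $n$ independent rows, drawn from some $\tau$ with $\uH(\tau)\ge\sup_T\uH-\eta$, form a bad matrix with probability at least $1/N$. Then the threshold rate is
\[
1-\sup_{T}\uH\pm O\!\left(\eta+\sqrt{\frac{\log(2bN)}{n}}\right).
\]
\end{theorem}

\paragraph{Below the threshold: averaging the types.}
Condition on the code containing a bad matrix with type in one convex piece of $T$, and pick such a matrix $B$. Any fixed words are unlikely to be in the code, so every set of columns of $B$ has high entropy. This entropy passes to the \emph{expected} type of $B$, which lies in the same piece. We therefore never have to count types.

\paragraph{Above the threshold: one weight per column.}
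The second moment method needs a random bad matrix $B$ that is \emph{spread}, meaning that no set $I$ of its columns is too likely to take any one value. If the rows are independent samples from $\tau$, then each marginal $B_I$ is typical except with probability $e^{-\Theta(n)}$. However, there are $2^b$ sets $I$, so a union bound fails when $b\gg n$.

We replace these $2^b$ conditions by $b$ conditions. Using the chain rule along a random ordering, we divide the information $-\log_q\tau(u)$ of a row $u$ into weights $w_1(u),\dots,w_b(u)$ such that
\[
\E\Big[\mathbf 1[u_I=x]\cdot q^{\sum_{j\in I}w_j(u)}\Big]\le1\qquad\text{for all $I$ and $x$.}
\]
This inequality multiplies across rows. Hence, on the event that each single column has a large total weight, all $2^b$ marginals are spread at once. The minimax theorem supplies a random ordering for which every $w_j$ has mean at least $\uH(\tau)$.

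\paragraph{Removing the square root: balancing the columns.}
In list-recovery, both the weight of a column and its number of errors fluctuate by about $\sqrt n$. We cancel these fluctuations by exchanging entries within rows. The Steinitz lemma arranges the columns along a path so that only a small amount has to pass between neighbors. Each column then takes part in at most two transfers, and each transfer costs a factor of $(nb)^{O(1)}$ in the spread.

\subsection{Related Work}

\paragraph{Thresholds for ensembles of codes.}
The closest work is~\cite{GMRSW}. From it we take the description by types, the second moment strategy, and the maximum-entropy distribution for list-recovery. To our knowledge, its characterization has not previously been extended to large locality. The earlier theorem for random linear codes~\cite{MRRSW} has a similar limitation; in the form stated in~\cite{GM}, it needs $q^{2b}=o(n/\log_qn)$. Levi, Mosheiff and Shagrithaya~\cite{LMS} handle linear codes over large alphabets. Silas~\cite{Sil26} recently showed that random linear and LDPC codes have the same thresholds for convex local properties.

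\paragraph{General threshold theorems.}
By Bollob\'as and Thomason~\cite{BT87}, every monotone property of random codes has a transition window of width $O(1/n)$ in the rate, so the difficulty lies in locating it. The theorems of~\cite{FKNP,PP} locate it in terms of an optimal cover or an optimal spread measure. They do not identify these objects, and our contribution is to construct nearly optimal spread measures from a distribution on a single row. The passage from spread to thresholds (Lemma~\ref{lem:spread}) is standard.

\paragraph{Covering lemmas and entropy.}
A minimum over subsets appears in the threshold for small subgraphs~\cite{Bol81}, in the implied types of~\cite{MRRSW}, and in the multivariate covering lemma~\cite[Lemma~8.2]{EK}; see also~\cite{NEL,LYV}. The non-symmetric example in~\cite{GMRSW} is also analyzed through a subset of the columns. For constant $b$ and $q$, formula~\eqref{eq:new} is a routine analogue of these results. What is new is its range of validity.

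Lemma~\ref{lem:below} adapts Csisz\'ar's argument for convex sets of types~\cite{Csi84}. The means of our weights are mixtures of Edmonds' greedy vertices~\cite{Edm70} of the entropy polymatroid, and a uniformly random ordering gives the Shapley value; see~\cite{Mad08}. Lemma~\ref{lem:ball} is a crude variant of Beck's inequality for signed sums~\cite{Bec83}.

\paragraph{List-recovery.}
The closed form for the threshold in~\cite{GMRSW} has error $O(q\log L/L)$. Resch and Yuan~\cite{RY} improved on it by finding the list size of random codes near capacity up to an additive constant, for a fixed alphabet. Brakensiek, Chen, Putterman and Zhang~\cite{BCPZ} found the best rate of \emph{any} code for constant $\ell$ and $L$ over large alphabets. Our results concern random codes only, and they allow $q$, $\ell$ and $L$ all to grow with $n$.

\subsection{Future directions and open questions}

\paragraph{Linear codes?} For random linear codes, linear maps take the place of subsets of columns. Is there a system of weights that controls all of these maps at once?

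\paragraph{Small radii?} We do not know the correct dependence on $p$ in Theorem~\ref{thm:prox} as $p\to0$.

\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and quoted tools. Section~\ref{sec:char} proves the characterization theorem and its corollaries. Section~\ref{sec:balance} proves the balancing lemma, which we apply to noisy list-recovery in Section~\ref{sec:noisy} and to zero-error list-recovery in Section~\ref{sec:zero}. The appendices contain the examples and one deferred proof.

\section{Preliminaries}\label{sec:prelim}

The integers $n\ge2$, $q=|\Sigma|\ge2$ and $b\ge1$ are arbitrary, and $\Lambda:=\ln(2nb)$. Entropy $H$ is in base $q$, and $\|\cdot\|$ is the Euclidean norm. For a matrix $B$, we write $B_{i,\star}$ for its $i$th row and $B_I$ for the submatrix of columns indexed by $I$. We write $B\sim\tau^n$ if the $n$ rows of $B$ are independent samples from $\tau$.

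\subsection{Properties and thresholds}

For $R\in[0,1]$, the random code $\CRC(R)$ contains each word of $\Sigma^n$ independently with probability $\rho:=q^{-n(1-R)}$. A code \emph{contains} a matrix if it contains all of its columns.

\begin{definition}[Local property and threshold rate]
A \emph{$b$-local property} $\cP$ is given by a family of \emph{bad} matrices in $\Sigma^{n\times b}$, each with distinct columns. A code satisfies $\cP$ if it contains a bad matrix. The \emph{threshold rate} $\TRC(\cP)$ is the supremum of those $R\in[0,1]$ for which $\CRC(R)$ satisfies $\cP$ with probability at most $1/2$, or $0$ if there are none.
\end{definition}

We do not require the family to be closed under permutations of rows or of columns.

\subsection{Types and approximations}

The \emph{type} $\tau_B$ of a matrix $B$ is the distribution of a uniformly random row. For a distribution $\tau$ on $\Sigma^b$ and a nonempty set $T$ of such distributions, let
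\[
\uH(\tau)=\min_{\emptyset\ne I\subseteq[b]}\frac{H(\tau_I)}{|I|},\qquad \uH(T)=\sup_{\tau\in T}\uH(\tau).
\]
The function $\uH$ is continuous and concave, with values in $[0,1]$.

We call $\tau$ \emph{exchangeable} if it is invariant under permuting the $b$ coordinates. These are the histogram types of~\cite{GMRSW}. For exchangeable $\tau$ and $u\sim\tau$, the increments $H(u_j\mid u_1,\dots,u_{j-1})$ are non-increasing in $j$, so $\uH(\tau)=H(\tau)/b$.

\begin{definition}[Approximation]\label{def:approx}
Let $N\ge1$ and $\eta\ge0$. A set $T$ of distributions on $\Sigma^b$ is an \emph{$(N,\eta)$-approximation} for $\cP$ if the following hold.
\begin{enumerate}[label=(\alph*)]
\item $T$ is a union of at most $N$ convex sets, and it contains the type of every bad matrix.
\item There is a distribution $\tau$, not necessarily in $T$, such that $\uH(\tau)\ge\uH(T)-\eta$ and $B\sim\tau^n$ is bad with probability at least $1/N$.
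\end{enumerate}
\end{definition}

\subsection{Standard tools}

\begin{fact}[{\cite[Lemmas 2.1 and 2.2]{CS04}}]\label{fact:types}
Matrices in $\Sigma^{n\times b}$ have $N_0:=\binom{n+q^b-1}{n}\le(n+1)^{q^b}$ possible types. If $\tau$ is one of them, then $B\sim\tau^n$ has type $\tau$ with probability at least $1/N_0$.
\end{fact}

\begin{fact}[Tail bounds]\label{fact:tails}
Let $X$ be a sum of at most $n$ independent real variables $X_i$, and let $s>0$.
\begin{enumerate}
\item (Hoeffding) If $X_i\in[0,1]$, then $\Pr[X\ge\E X+s]\le e^{-2s^2/n}$.
\item (Maurer~\cite{Mau03}) If $X_i\ge0$ and $\sum_i\E X_i^2\le v$, then $\Pr[X\le\E X-s]\le e^{-s^2/(2v)}$.
\item (Bernstein) If $|X_i|=O(1)$ and $\mathrm{Var}(X)=O(g^2)$, where $g\ge\sqrt\Lambda$, then $|X-\E X|=O(g\sqrt\Lambda)$ except with probability $e^{-10\Lambda}$.
\end{enumerate}
\end{fact}

\begin{fact}[Steinitz lemma~\cite{GS80}]\label{fact:steinitz}
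Fix any norm on $\R^d$. A finite list of vectors of norm at most $1$ that sums to zero can be ordered so that every partial sum has norm at most $d$.
\end{fact}

\section{Characterization theorem}\label{sec:char}

The theorem rests on three lemmas. The first handles rates below the threshold.

\begin{lemma}\label{lem:below}
Let $T$ be a nonempty convex set of distributions on $\Sigma^b$. The probability $\theta$ that $\CRC(R)$ contains a matrix with distinct columns and with type in $T$ is at most $q^{-n(1-\uH(T)-R)}$.
\end{lemma}
\begin{proof}
Assume $\theta>0$. Condition on the event, and let $B$ be the lexicographically first such matrix in the code. Let $I\subseteq[b]$ be nonempty. If $B_I=X$, then $X$ has distinct columns and the code contains it. Hence $\Pr[B_I=X]\le\rho^{|I|}/\theta$ for every $X$, and so
\[
H(B_I)\ge|I|\big(n(1-R)-\log_q(1/\theta)\big).
\]
Let $\tau=\E[\tau_B]$, which lies in $T$ by convexity. It is the average of the laws of the $n$ rows of $B$, so subadditivity and concavity of entropy give $H(B_I)\le nH(\tau_I)$. Since $I$ was arbitrary, $n\uH(T)\ge n\uH(\tau)\ge n(1-R)-\log_q(1/\theta)$.
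\end{proof}

\begin{definition}[Spread]
A random matrix $B\in\Sigma^{n\times b}$ is \emph{$\kappa$-spread} if $\Pr[B_I=X]\le\kappa^{|I|}$ for every nonempty $I\subseteq[b]$ and every $X$.
\end{definition}

\begin{lemma}\label{lem:spread}
If there is a $\kappa$-spread distribution $\nu$ on bad matrices, then $\CRC(R)$ satisfies $\cP$ with probability at least $1-b^2\kappa/\rho$.
\end{lemma}
\begin{proof}
Let $Z=\rho^{-b}\sum_B\nu(B)\,\mathbf 1[\CRC(R)\text{ contains }B]$, so that $\E Z=1$. Draw $B,B'\sim\nu$ independently, and let $J$ index the columns of $B'$ that also occur in $B$. Then $\E Z^2=\E\rho^{-|J|}$. Given $B$, the event $J=I$ leaves at most $b^{|I|}$ possible values for $B'_I$, so it has probability at most $(b\kappa)^{|I|}$. Thus
\[
\E Z^2\le\sum_{I\subseteq[b]}(b\kappa/\rho)^{|I|}=(1+b\kappa/\rho)^b\le e^{b^2\kappa/\rho}.
\]
By Cauchy--Schwarz, $\Pr[Z>0]\ge1/\E Z^2\ge1-b^2\kappa/\rho$.
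\end{proof}

We next define the weights from which our spread distributions are built.

\begin{definition}[Chain weights]
Let $\tau$ be a distribution on $\Sigma^b$. For an ordering $\pi$ of $[b]$, let $\pi_{<j}$ be the set of indices that precede $j$. For $u$ in the support of $\tau$, let
\[
w_j^\pi(u)=-\log_q\tau(u_j\mid u_{\pi_{<j}})\ge0 .
\]
Any distribution over orderings defines \emph{chain weights} $w_j=\E_\pi w_j^\pi$. The \emph{weight of column $j$} of a matrix $B$ with rows in the support of $\tau$ is $W_j(B)=\sum_{i=1}^nw_j(B_{i,\star})$.
\end{definition}

\begin{lemma}\label{lem:weights}
Let $u\sim\tau$ and $B\sim\tau^n$.
\begin{enumerate}
\item For all chain weights, all nonempty $I\subseteq[b]$, all $X$ and all $t\in\R$,
\[
\Pr\big[B_I=X\text{ and }W_j(B)\ge t\text{ for all }j\in I\big]\le q^{-t|I|}.
\]
\item All chain weights satisfy $\E\,w_j(u)^2\le9$ for every $j$.
\item There are chain weights with $\E\,w_j(u)\ge\uH(\tau)$ for every $j$.
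\end{enumerate}
\end{lemma}
\begin{proof}
Fix an ordering $\pi$, a set $I$ and $x\in\Sigma^I$. By the chain rule,
\[
\E\Big[\mathbf 1[u_I=x]\,q^{\sum_{j\in I}w_j^\pi(u)}\Big]=\sum_{\substack{v:\ \tau(v)>0,\\ v_I=x}}\ \prod_{j\notin I}\tau(v_j\mid v_{\pi_{<j}}).
\]
Consider the process that visits the coordinates in the order $\pi$. It writes $x_j$ if $j\in I$, and otherwise it samples from $\tau$ conditioned on what has been written so far. It halts if that condition has probability zero. The term indexed by $v$ is the probability that this process outputs $v$, so the sum is at most $1$. Averaging over $\pi$ and using the convexity of $s\mapsto q^s$, we obtain
\begin{equation}\label{eq:kraft}
\E\Big[\mathbf 1[u_I=x]\,q^{\sum_{j\in I}w_j(u)}\Big]\le1 .
\end{equation}
The rows of $B$ are independent, so $\E\big[\mathbf 1[B_I=X]\,q^{\sum_{j\in I}W_j(B)}\big]\le1$. The first statement follows from Markov's inequality.

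For the second statement, take $I=\{j\}$ in~\eqref{eq:kraft} and sum over $x$. This gives $\E q^{w_j}\le q$, so $\Pr[w_j>1+s]\le q^{-s}\le2^{-s}$ for $s\ge0$. Therefore $\E w_j^2\le1+\int_0^\infty2(1+s)2^{-s}\,ds<9$.

For the third statement, we use the minimax theorem. It suffices to find, for each probability vector $y$ on $[b]$, one ordering $\pi$ with $\sum_jy_j\E w_j^\pi\ge\uH(\tau)$. Relabel the coordinates so that $y_1\ge\dots\ge y_b$, set $y_{b+1}=0$, and take the natural ordering. Then $\E w_j^\pi=H(\tau_{[j]})-H(\tau_{[j-1]})$, and summation by parts gives
\[
\sum_jy_j\,\E w_j^\pi=\sum_j(y_j-y_{j+1})H(\tau_{[j]})\ge\uH(\tau)\sum_jj\,(y_j-y_{j+1})=\uH(\tau).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\cP$ be a $b$-local property with an $(N,\eta)$-approximation $T$. Let
\[
R^*=1-\uH(T)\qquad\text{and}\qquad\zeta=\sqrt{\frac{\ln(2bN)}{n}} .
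\]
The following hold for all $\eps>0$ and $R\in[0,1]$.
\begin{enumerate}
\item If $R\le R^*-\eps$, then $\Pr[\CRC(R)\text{ satisfies }\cP]\le Nq^{-\eps n}$.
\item If $R\ge R^*+\eta+5\zeta+\eps$, then $\Pr[\CRC(R)\text{ satisfies }\cP]\ge1-q^{-\eps n}$.
\end{enumerate}
In particular, $R^*-\log_q(2N)/n\le\TRC(\cP)\le R^*+\eta+5\zeta+1/n$.
\end{theorem}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:below} to each convex piece of $T$ and add up the bounds.

For the second, note that $\zeta\le1/5$, since $R\le1$. Take $\tau$ from Definition~\ref{def:approx}(b) and chain weights from Lemma~\ref{lem:weights}(3). Let $B\sim\tau^n$ and $t=n(\uH(\tau)-\sqrt{18}\,\zeta)$. By Lemma~\ref{lem:weights}(2) and Fact~\ref{fact:tails}(2), every column satisfies
\[
\Pr[W_j(B)<t]\le e^{-\zeta^2n}=\frac1{2bN}.
\]
Hence, with probability at least $1/(2N)$, the matrix $B$ is bad and all of its columns have weight at least $t$. Condition on this event. By Lemma~\ref{lem:weights}(1), the resulting distribution is $\kappa$-spread for $\kappa=2Nq^{-t}$.

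Since $1-R\le\uH(\tau)-5\zeta-\eps$, Lemma~\ref{lem:spread} bounds the probability that $\CRC(R)$ does not satisfy $\cP$ by
\[
2Nb^2\,q^{-t+n(1-R)}\le2Nb^2\,q^{-(5-\sqrt{18})\zeta n}\,q^{-\eps n}.
\]
Finally, $\log_q(2Nb^2)\le3\zeta^2n\le0.6\,\zeta n$, while $5-\sqrt{18}>0.6$.
\end{proof}

\paragraph{Applying the theorem.}
We first recover the main theorem of~\cite{GMRSW}. There $b$ and $q$ are fixed, and the bad matrices are closed under row permutations. Their types lie in a closed convex set $T$ that is invariant under column permutations, and they become dense in $T$ in the $\ell_\infty$ distance as $n\to\infty$.

\begin{corollary}\label{cor:old}
In that setting, $T$ is an $(N_0,o(1))$-approximation, and $\uH(T)=\max_{\tau\in T}H(\tau)/b$. Thus Theorem~\ref{thm:main} implies~\eqref{eq:old}, with a sharp threshold.
\end{corollary}
\begin{proof}
As in~\cite{GMRSW}, averaging an entropy maximizer over column permutations gives an exchangeable maximizer $\tau\in T$. Since $\uH\le H/b$ everywhere, with equality at $\tau$, we have $\uH(T)=\uH(\tau)=H(\tau)/b$. Take bad types $\tau_n\to\tau$. Then $\uH(\tau_n)\to\uH(T)$, and Fact~\ref{fact:types} gives condition~(b).
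\end{proof}

When $q^b=o(n)$, we have $\log N_0=o(n)$, and invariance under row permutations is the only hypothesis needed.

\begin{corollary}\label{cor:row}
Suppose that the family of bad matrices is nonempty and closed under row permutations, and let $T$ be its set of types. Then $|\TRC(\cP)-(1-\uH(T))|\le\log_q(2b^2N_0)/n$.
\end{corollary}
\begin{proof}
The lower bound is Lemma~\ref{lem:below}, applied to each point of $T$. For the upper bound, let $\tau\in T$ maximize $\uH$, and condition $B\sim\tau^n$ on having type $\tau$. Every value that $B_I$ can now take had probability $q^{-nH(\tau_I)}$ before the conditioning. By Fact~\ref{fact:types}, $B$ is $N_0q^{-n\uH(\tau)}$-spread, and Lemma~\ref{lem:spread} applies.
\end{proof}

The next corollary covers the full range $b\le2^{o(n)}$. Let $\Omega$ be a finite set of auxiliary symbols. A \emph{test} on a distribution $\mu$ over $\Sigma^b\times\Omega$ is an inequality $\E_\mu f\le a$, where $f$ has values in $[0,1]$. A system of tests has \emph{slack} $\sigma\in(0,1]$ if some distribution satisfies all of them with $a-\sigma$ in place of $a$.

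\begin{corollary}\label{cor:tests}
Let $N\ge2$. Fix at least one and at most $N$ systems, each with at most $N$ tests and with slack $\sigma$. Call $B$ bad if its columns are distinct and, for some extra column $z\in\Omega^n$, the type of $(B,z)$ solves one of the systems. Let $T$ be the set of $\Sigma^b$-marginals of distributions that solve one of the systems. Then
\[
\big|\TRC(\cP)-(1-\uH(T))\big|\le\frac9\sigma\sqrt{\frac{\ln(2bN)}n}.
\]
\end{corollary}
\begin{proof}
Define $\zeta$ as in Theorem~\ref{thm:main}. We may assume $\zeta\le\sigma/9$. It suffices to show that $T$ is an $(N,3\zeta/\sigma)$-approximation, and condition~(a) is clear.

Let $\mu$ be a solution whose marginal maximizes $\uH$, and let $\mu_0$ solve the same system with slack $\sigma$. Let $U$ be uniform on $\Sigma^b\times\Omega$. With $\theta=2\zeta/\sigma$, put
\[
\mu'=(1-\zeta)\big((1-\theta)\mu+\theta\mu_0\big)+\zeta U .
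\]
By concavity, the $\Sigma^b$-marginal $\tau$ of $\mu'$ has $\uH(\tau)\ge\uH(T)-\zeta-\theta\ge\uH(T)-3\zeta/\sigma$.

Each test of the system has $\E_{\mu'}f\le a-\zeta$. By Hoeffding's inequality, the type of $n$ independent samples from $\mu'$ fails it with probability at most $e^{-2\zeta^2n}=(2bN)^{-2}$. Two given columns coincide with probability at most $(1-\zeta/2)^n\le e^{-2\zeta^2n}$. Hence $B\sim\tau^n$ is bad with probability at least $1-(N+b^2)(2bN)^{-2}\ge1/2$.
\end{proof}

One example is the existence of $b$ codewords within prescribed relative distances $p_1,\dots,p_b\ge\sigma$ of a common center $z$. For $b=3$ this includes the non-symmetric property of~\cite[Appendix~A]{GMRSW}. Another is the existence of $b$ codewords whose pairwise distances match those of $b$ given words to within $\sigma n$.

\section{Balancing the columns of a random matrix}\label{sec:balance}

The term $\zeta$ in Theorem~\ref{thm:main} cannot be improved in general (Appendix~\ref{app:examples}). This section develops the tool that removes it for list-recovery. We use the following estimate, which is proved in Appendix~\ref{app:ball}.

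\begin{lemma}\label{lem:ball}
There is an absolute constant $K_1$ such that the following holds. Let $S$ be a sum of at most $n$ independent random vectors in $\R^2$, each with mean zero and norm at most $3$. Then $\Pr[\|S\|\le K_1\ln n]\ge1/(80n)$.
\end{lemma}

\begin{corollary}\label{cor:signs}
Let $k\le n$, let $v_1,\dots,v_k\in[-1,1]^2$, and let $\theta_1,\dots,\theta_k\in[-1,1]$. For uniform $s\in\{\pm1\}^k$,
\[
\Pr\Big[\big\|\textstyle\sum_i(s_i-\theta_i)v_i\big\|\le K_1\ln n\Big]\ge(80n)^{-2}e^{-\sum_i\theta_i^2}.
\]
\end{corollary}
\begin{proof}
Call the event $\mathcal E$. Apply Lemma~\ref{lem:ball} to independent signs with means $\theta_i$, and then apply Cauchy--Schwarz:
\[
\frac1{80n}\le\E\Big[\mathbf 1_{\mathcal E}\prod_i(1+\theta_is_i)\Big]\le\Big(\Pr[\mathcal E]\prod_i(1+\theta_i^2)\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Balancing]\label{lem:balance}
There is an absolute constant $K_0\ge1$ such that the following holds. Let $\Gamma$ be a finite set, let $\mu$ be an exchangeable distribution on $\Gamma^b$, and let $\phi:\Gamma\to[0,1]^2$. Put $m=\E_{a\sim\mu}\phi(a_1)$. Then there is a random matrix $A'\in\Gamma^{n\times b}$ with these properties.
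\begin{enumerate}[label=(\roman*)]
\item Every row of $A'$ lies in the support of $\mu$.
\item Every column $j$ satisfies $\big\|\sum_i\phi(A'_{ij})-nm\big\|\le K_0\Lambda$.
\item For every nonempty $I\subseteq[b]$ and every $X$, we have $\Pr[A'_I=X]\le e^{K_0\Lambda|I|}\Pr_{A\sim\mu^n}[A_I=X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A\sim\mu^n$, and define
\[
S_j=\sum_i\phi(A_{ij}),\qquad\bar S=\frac1b\sum_jS_j,\qquad v_i^{jk}=\phi(A_{ij})-\phi(A_{ik}).
\]
By Lemma~\ref{lem:ball}, with probability at least $1/(80n)$,
\begin{equation}\label{eq:g1}
\|\bar S-nm\|\le K_1\ln n .
\end{equation}
If $b=1$, we condition on this event and are done. So assume $b\ge2$.

\paragraph{A good event.}
By exchangeability, the vectors $v_i^{jk}$ with $j\ne k$ all have mean zero and the same second moment matrix $Q$. Let
\[
G=nQ+\alpha\Lambda\,\Id\qquad\text{and}\qquad\|y\|_G=\|G^{-1/2}y\|,
\]
where $\alpha\ge1$ is a large absolute constant. Until we fix $\alpha$, implied constants do not depend on it. Let $J_0$ and $J_1$ be the sets of even and odd row indices. Each has size at least $n/3$.

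Call $A$ \emph{good} if \eqref{eq:g1} holds and, for all $j\ne k$ and $J\in\{J_0,J_1\}$,
\begin{gather}
\|S_j-\bar S\|_G=O(\sqrt\Lambda),\qquad\Big\|\sum_{i\in J}v_i^{jk}\Big\|_G=O(\sqrt\Lambda),\label{eq:g2}\\
\sum_{i\in J}v_i^{jk}(v_i^{jk})^{\top}+\alpha\Lambda\,\Id\succeq G/4.\label{eq:g3}
\end{gather}
We claim that, for suitable constants, $A$ is good with probability at least $1/(160n)$.

Work in an orthonormal eigenbasis of $Q$. Then $G=\mathrm{diag}(g_1^2,g_2^2)$, where $g_r^2=nQ_{rr}+\alpha\Lambda$. Row $i$ contributes $\frac1b\sum_kv_i^{jk}$ to $S_j-\bar S$. By convexity, coordinate $r$ of this contribution has second moment at most $Q_{rr}$. So coordinate $r$ of each vector in~\eqref{eq:g2} is a sum of independent bounded terms, with mean zero and variance at most $g_r^2$. Bernstein's inequality bounds it by $O(g_r\sqrt\Lambda)$, which gives~\eqref{eq:g2}.

The left side of~\eqref{eq:g3} has mean $|J|Q+\alpha\Lambda\,\Id\succeq G/3$. Its $(r,r')$ entry has variance at most $2n\min(Q_{rr},Q_{r'r'})$. By Bernstein's inequality, this entry deviates from its mean by
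\[
O\big(\min(g_r,g_{r'})\sqrt\Lambda\big)=O\big(g_rg_{r'}/\sqrt\alpha\big).
\]
After multiplication by $G^{-1/2}$ on both sides, the matrix of deviations has norm $O(1/\sqrt\alpha)$. This gives~\eqref{eq:g3} for large $\alpha$. We have used Bernstein's inequality at most $14b^2$ times, and $14b^2e^{-10\Lambda}\le1/(160n)$. The claim follows.

\paragraph{Ordering the columns.}
Condition on $A$ being good. The vectors $S_j-\bar S$ sum to zero. By Fact~\ref{fact:steinitz}, we can reorder the columns, by a permutation determined by $A$, so that the partial sums
\[
F_j=\sum_{k\le j}(S_k-\bar S)
\]
all satisfy $\|F_j\|_G=O(\sqrt\Lambda)$. The reordered matrix is still good, and $F_0=F_b=0$.

\paragraph{Exchanging entries.}
For each $1\le j<b$, we will move approximately $F_j$ from $S_j$ to $S_{j+1}$, using only the rows in $J=J_{j\bmod2}$. Write $v_i=v_i^{j,j+1}$ for $i\in J$, and set
\[
z=\sum_{i\in J}v_i-2F_j,\qquad\hat G=\sum_{i\in J}v_iv_i^\top+\alpha\Lambda\,\Id,\qquad y=\hat G^{-1}z,\qquad\theta_i=\langle v_i,y\rangle .
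\]
By \eqref{eq:g2} and \eqref{eq:g3},
\[
\sum_{i\in J}\theta_i^2+\alpha\Lambda\|y\|^2=z^\top\hat G^{-1}z\le4\|z\|_G^2=O(\Lambda).
\]
Now fix $\alpha$ large enough that this also forces $\|y\|\le1/2$, and hence $|\theta_i|\le1$. We have $\sum_i\theta_iv_i=z-\alpha\Lambda y$. By Corollary~\ref{cor:signs}, the set
\[
U_j=\Big\{s\in\{\pm1\}^J:\big\|\textstyle\sum_is_iv_i-z\big\|\le K_1\ln n+\alpha\Lambda\Big\}
\]
contains at least an $e^{-O(\Lambda)}$ fraction of all sign vectors.

Choose $s^{(j)}\in U_j$ uniformly, independently for each $j$. Exchange entries $j$ and $j+1$ in every row $i\in J_{j\bmod2}$ with $s_i^{(j)}=-1$, and call the result $A'$. Within any one row, the exchanged pairs are disjoint. Each row of $A'$ is a permutation of a row of $A$, so (i) holds. The exchanges for $j$ move
\[
\sum_{i\in J}\frac{1-s_i^{(j)}}2\,v_i=F_j+O(\Lambda)
\]
from $S_j$ to $S_{j+1}$. Thus column $j$ of $A'$ has sum $S_j-F_j+F_{j-1}+O(\Lambda)=\bar S+O(\Lambda)$. Together with~\eqref{eq:g1}, this proves~(ii).

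\paragraph{Bounding the marginals.}
Fix $I$. At most $2|I|$ pairs $\{j,j+1\}$ meet $I$. Let $s$ be the list of their sign vectors, and let $I^+$ be their union, so that $|I^+|\le3|I|$. Let the injection $\iota:I^+\to[b]$ record where these columns stood before the reordering. Then $A'_I=\Phi(A,\iota,s)$ for a fixed function $\Phi$, where $A$ now denotes the matrix before the reordering.

Replacing $s$ by uniform signs costs a factor of $e^{O(\Lambda|I|)}$, and removing the conditioning on $A$ costs a factor of $160n$. Summing over all possible injections, we get
\[
\Pr[A'_I=X]\le160n\cdot e^{O(\Lambda|I|)}\sum_\iota\ \Pr_{A\sim\mu^n,\ s\text{ uniform}}[\Phi(A,\iota,s)=X],
\]
where $A$ and $s$ are now independent. For fixed $\iota$ and $s$, the map $\Phi$ reads $|I|$ fixed, distinct positions from each row of $A$. By exchangeability, its output has the same law as $A_I$. There are at most $b^{3|I|}$ injections, and (iii) follows.
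\end{proof}

\section{The threshold rate for noisy list-recovery}\label{sec:noisy}

We treat list-recovery as a member of the following class.

\begin{definition}[Proximity property]
Let $p\in[0,1]$, and let $D\subseteq\Sigma^b$ be nonempty and closed under permuting coordinates. A matrix $B$ with distinct columns is bad for $\cP_{D,p}$ if changing at most $pn$ entries in each column can put all of its rows in $D$. Let $d(u)$ be the Hamming distance from $u\in\Sigma^b$ to $D$, and let
\[
\beta_D(p)=\max\{H(\tau):\E_{u\sim\tau}\,d(u)\le pb\}.
\]
\end{definition}

The function $\beta_D$ is concave and non-decreasing, with values in $[0,b]$. If $b=L$ and $D$ consists of the vectors with at most $\ell$ distinct symbols, then $\cP_{D,p}$ is the property of not being $(p,\ell,L)$-list-recoverable. In that case $\beta_D(p)$ is the quantity $\beta(p,\ell,L)$ of~\cite{GMRSW}.

We first combine the chain weights with the balancing lemma.

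\begin{proposition}\label{prop:sharp}
There is an absolute constant $K_2$ such that the following holds. Let $M\ge1$, let $\tau$ be exchangeable, and let $u\sim\tau$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item every nonzero conditional probability $\tau(u_j\mid u_I)$, with $j\notin I$, is at least $q^{-M}$;
\item $\Pr[u_j\ne u_k]\ge1/M$ for all $j\ne k$;
\item either $\tau$ is supported on $D$, or $\E\,d(u)\le(p-K_0\Lambda/n)\,b$.
\end{enumerate}
If $\eps>0$ and $1\ge R\ge1-H(\tau)/b+K_2M\Lambda/n+\eps$, then $\CRC(R)$ satisfies $\cP_{D,p}$ with probability at least $1-q^{-\eps n}$.
\end{proposition}
\begin{proof}
Take the chain weights of a uniformly random ordering. Since $\tau$ is exchangeable, permuting the coordinates of $u$ permutes the weights in the same way. The weights sum to $-\log_q\tau(u)$, so each has mean $H(\tau)/b$. By~(a), they lie in $[0,M]$.

Given $u$, choose $v$ uniformly among the points of $D$ nearest to $u$, and set
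\[
a_j=\big(u_j,\ \mathbf 1[u_j\ne v_j],\ w_j(u)\big).
\]
We call the three components the symbol, the flag and the weight. The law $\mu$ of $(a_1,\dots,a_b)$ is exchangeable, and each flag has mean $\E\,d(u)/b$. Apply Lemma~\ref{lem:balance} with $\phi(x,f,w)=(f,w/M)$, and let $B$ be the matrix of symbols of $A'$.

By~(i), changing the flagged entries can put every row of $B$ in $D$. By (c), (i) and~(ii), each column has at most $pn$ flagged entries. So $B$ is bad whenever its columns are distinct. By (b) and~(iii), they fail to be distinct with probability at most $b^2e^{2K_0\Lambda-n/M}$. The hypothesis on $R$ implies $n/M\ge K_2\Lambda$, so this probability is at most $1/2$ when $K_2\ge2K_0+2$.

By~(ii), the weights in each column of $A'$ sum to at least $t=nH(\tau)/b-K_0M\Lambda$. Thus, if $B_I=X$, then $A'_I$ has symbols $X$ and all of its columns have weight at least $t$. Under $\mu^n$, the same event for $A_I$ has probability at most $q^{-t|I|}$, by Lemma~\ref{lem:weights}(1). So (iii) gives $\Pr[B_I=X]\le(e^{K_0\Lambda}q^{-t})^{|I|}$.

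Conditioned on having distinct columns, $B$ is therefore bad and $2e^{K_0\Lambda}q^{-t}$-spread. By Lemma~\ref{lem:spread}, the code fails to satisfy $\cP_{D,p}$ with probability at most
\[
2b^2e^{K_0\Lambda}\,q^{(K_0-K_2)M\Lambda-\eps n},
\]
which is at most $q^{-\eps n}$ when $K_2$ is large enough.
\end{proof}

\begin{theorem}\label{thm:prox}
There is an absolute constant $K$ such that the following holds for every proximity property $\cP_{D,p}$ with $p>0$. Let $R^*=1-\beta_D(p)/b$, let $\eps>0$, and let $R\in[0,1]$.
\begin{enumerate}
\item If $R\le R^*-\eps$, then $\Pr[\CRC(R)\text{ satisfies }\cP_{D,p}]\le q^{-\eps n}$.
\item If $R\ge R^*+\dfrac{K\ln(2nb)}{pn}+\eps$, then $\Pr[\CRC(R)\text{ satisfies }\cP_{D,p}]\ge1-q^{-\eps n}$.
\end{enumerate}
The first statement also holds for $p=0$.
\end{theorem}
\begin{proof}
Every bad type lies in the convex set $T=\{\tau:\E_\tau d\le pb\}$, and $\uH(T)\le\beta_D(p)/b$. So the first statement follows from Lemma~\ref{lem:below}.

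For the second, let $p'=p-K_0\Lambda/n$. Since $R\le1$, we have $K\Lambda\le pn$, so $p'\ge p/2$ when $K\ge2K_0$. For $\lambda\in(0,1]$, consider the exchangeable distribution $\tau(u)=\lambda^{d(u)}/Z$, where $Z$ is the normalizing constant. The mean $\E_\tau d$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to0$. Take $\lambda=1$ if this gives $\E_\tau d\le p'b$, and otherwise choose $\lambda$ so that $\E_\tau d=p'b$. In either case, condition~(c) of Proposition~\ref{prop:sharp} holds.

Every $\tau'$ with $\E_{\tau'}d\le p'b$ satisfies $H(\tau')\le-\E_{u\sim\tau'}\log_q\tau(u)\le H(\tau)$. Using the concavity of $\beta_D$, we deduce that
\begin{equation}\label{eq:loss}
\frac{H(\tau)}b=\frac{\beta_D(p')}b\ge\frac{p'}p\cdot\frac{\beta_D(p)}b\ge\frac{\beta_D(p)}b-\frac{K_0\Lambda}{pn}.
\end{equation}

We claim that $(q-1)\lambda\ge p/2$. This is clear if $\lambda=1$. Otherwise, let $D_k=\{u:d(u)=k\}$. Every point of $D_k$ has at least $k$ Hamming neighbors in $D_{k-1}$, so $k|D_k|\le b(q-1)|D_{k-1}|$. The claim follows from
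\[
p'b=\frac1Z\sum_{k\ge1}k|D_k|\lambda^k\le b(q-1)\lambda .
\]

Changing one symbol changes $d$ by at most $1$. So, given all the other coordinates, the probabilities of any two values of $u_j$ have ratio at least $\lambda$. This has two consequences. First, each value has conditional probability at least $\lambda/q\ge p/(2q^2)\ge q^{-4/p}$, and by averaging the same holds when we condition on fewer coordinates. Second, for $k\ne j$,
\[
\Pr[u_j\ne u_k]\ge\frac{(q-1)\lambda}{1+(q-1)\lambda}\ge\frac p3 .
\]
Thus Proposition~\ref{prop:sharp} applies with $M=4/p$. By~\eqref{eq:loss}, we may take $K=2K_0+4K_2$.
\end{proof}

The theorem also holds for the average-radius variant, which allows $pnb$ changes in total. That variant has more bad matrices, and their types still lie in $T$.

\begin{corollary}\label{cor:large}
Let $0<p\le1$ and $1\le\ell\le\min(q,L)$. The threshold rate for $(p,\ell,L)$-list-recovery is $R^*\pm O(\log(nL)/(pn))$, where $R^*=1-\beta(p,\ell,L)/L$. Moreover,
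\[
\Big|R^*-(1-\log_q\ell)\max\Big\{0,\,1-p-\frac\ell L\Big\}\Big|\le\log_q(2e).
\]
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:prox}. For the second, let $a=\log_q\ell$.

A vector $u$ is specified by a set of $\ell$ most frequent symbols, the $d(u)$ positions that hold other symbols, and the entries themselves. So if $\E\,d(u)\le pL$, then
\begin{align*}
H(u)&\le\log_q\binom q\ell+L\log_q2+aL+(1-a)pL\\
&\le L-(1-a)(L-pL-\ell)+L\log_q(2e),
\end{align*}
where we used $\binom q\ell\le(eq/\ell)^\ell$. Together with $R^*\ge0$, this gives the lower bound on $R^*$.

For the upper bound, let $0\le k\le L-\ell$ be an integer. Consider the vectors whose first $\ell$ entries are distinct, whose next $L-\ell-k$ entries are among those $\ell$ symbols, and whose last $k$ entries are arbitrary. They satisfy $d(u)\le k$, and there are at least $(q/e)^\ell\ell^{L-\ell-k}q^k$ of them. Hence
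\[
\beta(k/L,\ell,L)\ge L-(1-a)(L-k-\ell)-L\log_qe .
\]
Concavity extends this bound to all real $k\in[0,L-\ell]$. For $p>1-\ell/L$, use monotonicity and the case $k=L-\ell$.
\end{proof}

\section{Zero-error list-recovery}\label{sec:zero}

The second part of Theorem~\ref{thm:prox} says nothing at $p=0$. For list-recovery, we can instead apply Proposition~\ref{prop:sharp} directly.

\begin{corollary}\label{cor:zero}
Let $2\le\ell\le q$, and let $D\subseteq\Sigma^L$ be the set of vectors with at most $\ell$ distinct symbols. The threshold rate for $(0,\ell,L)$-list-recovery is
\[
1-\frac{\log_q|D|}L\pm O\!\left(\frac{\log(nL)}n\right).
\]
\end{corollary}
\begin{proof}
Since $\beta_D(0)=\log_q|D|$, the lower bound is Theorem~\ref{thm:prox}(1). For the upper bound, we check that the uniform distribution on $D$ satisfies the conditions of Proposition~\ref{prop:sharp} with $M=2$. Condition~(c) is immediate. Given all the other coordinates, $u_j$ is uniform on a set of at least $\ell$ symbols that includes every symbol they use. This gives~(b).

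For~(a), condition on $u_I=x$. By the previous observation, each symbol of $x$ has probability at least $1/q$ of being $u_j$. If $x$ uses $\ell$ symbols, no other value is possible. If it uses fewer, then the set above always includes a symbol absent from $x$, so $u_j$ is such a symbol with probability at least $1/q$. These symbols are equally likely by symmetry, so each has probability at least $q^{-2}$.
\end{proof}

\appendix

\section{Examples that limit further improvements}\label{app:examples}

In all three examples $q=2$, the length $n$ is large, and $h$ is the binary entropy function.

\paragraph{The sampling condition cannot be dropped.}
Let $b=n$ be even. Let $B_0$ be the circulant matrix whose first row is $n/2$ ones followed by $n/2$ zeros. Its rows are distinct, and so are its columns. Let the bad matrices be all row and column permutations of $B_0$, and let $T$ be the convex hull of their types.

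Each bad type is uniform on $n$ rows, so a proper mixture of different bad types has more than $n$ rows in its support. Hence a matrix is bad if and only if its type lies in $T$. All probabilities of members of $T$ are at most $1/n$, so every member is within $\ell_\infty$ distance $1/n$ of a bad type. Thus, apart from the growth of $b$, this property is symmetric in the sense of~\cite{GMRSW}.

Averaging over column permutations shows that $T$ contains the uniform distribution on vectors of weight $n/2$. So both \eqref{eq:old} and \eqref{eq:new} predict a threshold of $o(1)$. However, there are at most $n!$ bad sets, so the code contains one with probability at most $(n\rho)^n$. The threshold is therefore at least $1-\log_2(2n)/n$.

\paragraph{The square root in Theorem~\ref{thm:main} is needed.}
Let $(n+1)^2\le b\le2^{n/10}$ and $k=\lceil n/4-\frac14\sqrt{n\ln b}\,\rceil$. Call a matrix bad if its columns are distinct, it has at most $nb/4$ ones, and some column has weight $k$. Let $T$ be the convex set of distributions with mean weight at most $b/4$. Then $\uH(T)=h(1/4)$, which is attained by the distribution $\tau$ of $b$ independent bits with mean $1/4$.

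A matrix $B\sim\tau^n$ has at most $nb/4$ ones with probability $1/2\pm o(1)$. It has a repeated column with probability at most $b^2(5/8)^n=o(1)$. Its columns are independent. By Fact~\ref{fact:types} and the $\chi^2$ bound on relative entropy, each has weight $k$ with probability at least
\[
\frac1{n+1}\exp\Big(-\frac{16n}3\Big(\frac kn-\frac14\Big)^2\Big)\ge b^{-5/6}.
\]
So some column has weight $k$ with probability $1-o(1)$, and $T$ is a $(3,0)$-approximation. On the other hand, a code that satisfies the property contains one of the at most $2^{nh(k/n)}$ words of weight $k$. The threshold is therefore at least
\[
1-h(k/n)-1/n=R^*+\Omega\big(\sqrt{\ln b/n}\big).
\]

\paragraph{The logarithm in Theorem~\ref{thm:prox} is needed.}
Let $D=\{0^b\}$, $p=1/4$ and $b\le2^{n/2}$. Then $R^*=1-h(1/4)$, and the property asks for $b$ codewords of weight at most $n/4$. There are $V=O(2^{nh(1/4)}/\sqrt n)$ such words. By Markov's inequality, the property holds with probability at most $\rho V/b$. The threshold is therefore at least
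\[
R^*+\frac{\log_2(b\sqrt n)-O(1)}n=R^*+\Omega(\Lambda/n).
\]

\section{Proof of Lemma~\ref{lem:ball}}\label{app:ball}

\begin{proof}
Let $V$ be the covariance matrix of $S$, so that $V\preceq9n\,\Id$. Write $Q(\xi)=\xi^\top V\xi$ and $\psi(\xi)=\E e^{\mathrm i\langle\xi,S\rangle}$.

Let $\delta>0$ be small, and suppose that $\|\xi\|\le\delta$. For one summand $Y$, put $s=\E\langle\xi,Y\rangle^2\le9\delta^2$. Taylor expansion gives
\[
\E e^{\mathrm i\langle\xi,Y\rangle}=1-s/2+O(\delta s)=\exp\big(-s/2+O(\delta s)\big),
\]
where the error terms are complex. Multiplying over the summands, we get $\psi(\xi)=\exp(-Q(\xi)/2+O(\delta Q(\xi)))$. We may therefore fix an absolute constant $\delta$ such that
\[
\big|\psi(\xi)-e^{-Q(\xi)/2}\big|\le\tfrac14e^{-Q(\xi)/4}\qquad\text{whenever }\|\xi\|\le\delta .
\]
Since $|\psi|\le1$, it follows that for every $\xi\in\R^2$,
\[
\mathrm{Re}\,\psi(\xi)\ge e^{-Q(\xi)/2}-\tfrac14e^{-Q(\xi)/4}-2\cdot\mathbf 1[\|\xi\|>\delta].
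\]

Now let $\xi$ be a centered Gaussian vector with covariance $\Id/t$, where $t=2\delta^{-2}\ln(80n)$. Then $\Pr[\|\xi\|>\delta]=e^{-\delta^2t/2}=1/(80n)$. Moreover,
\[
\Delta:=\E e^{-Q(\xi)/2}=\det(\Id+V/t)^{-1/2}\ge\frac1{10n},\qquad\E e^{-Q(\xi)/4}=\det\big(\Id+V/(2t)\big)^{-1/2}\le2\Delta .
\]
Consequently,
\[
\E e^{-\|S\|^2/(2t)}=\E\,\mathrm{Re}\,\psi(\xi)\ge\frac\Delta2-\frac1{40n}\ge\frac1{40n}.
\]
Outcomes with $\|S\|>2\delta^{-1}\ln(80n)$ contribute at most $1/(80n)$ to the left side. Hence $\|S\|\le2\delta^{-1}\ln(80n)=O(\ln n)$ with probability at least $1/(80n)$.
\end{proof}

\end{document}
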